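\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Contractible open covers in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the o-minimal theories in which every definable set has a finite cover by relatively open, definably simply-connected subsets. They are exactly those in which definably connected sets are definably path-connected, and they include all expansions of ordered groups. In these theories, $d+1$ open sets suffice for a definably connected set of dimension $d$, and they can be taken definably contractible if the set is bounded. The number $d+1$ is optimal. For locally closed sets, we obtain a finite cover in every o-minimal structure with definable Skolem functions.
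\end{abstract}

\maketitle

\section{Introduction}

Much of the algebraic topology of an o-minimal structure $\cR$ rests on finite covers by open sets of a simple shape. Covers of open sets by open cells were obtained by Wilkie \cite{wilkie} for bounded sets over fields, and by Andrews \cite{andrews} and Edmundo--Eleftheriou--Prelli \cite{eep2} in the remaining expansions of ordered groups. For sets that are not open, the following was proposed for expansions of ordered groups, as the step needed to carry covering space theory beyond manifolds.\medskip

\noindent\textbf{Conjecture (\cite[Section 5]{eep1}).} \emph{Each definable set $X$ can be covered by finitely many definably simply-connected definable sets that are open in $X$.}\medskip

Over fields, the conjecture follows from triangulation. Eleftheriou \cite{el} proved it for ordered vector spaces, with definably contractible open sets when $X$ is bounded. His cover consists of the stars of a linear decomposition, so its size depends on the complexity of $X$, and the semi-bounded case was left open. Dinis--Edmundo--Mamino \cite{dem} then dropped the group: they obtained such covers for definable \emph{manifolds} in any o-minimal structure with definable Skolem functions. We use their notions of path and homotopy, which are recalled in Section \ref{prelim}.

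In this paper we find the exact range of the conjecture among all o-minimal theories, together with the optimal number of open sets.\medskip

\noindent\textbf{Theorem A.} \emph{Let $T$ be a complete o-minimal theory. The following conditions, each required in all models of $T$, are equivalent.}
\begin{enumerate}
\item \emph{Every definably connected definable set is definably path-connected.}
\item \emph{There are definable Skolem functions, and curve selection holds.}
\item \emph{The Conjecture holds.}
\item \emph{Every definably connected definable set $X$ of dimension $d$ is a union of $d+1$ relatively open definable subsets which are definably simply-connected, and definably contractible if $X$ is bounded.}
\end{enumerate}
\emph{For every model of such a theory and every $d$, the number $d+1$ is optimal.}\medskip

Condition (2) holds in every o-minimal expansion of an ordered group \cite[Chapter 6, \S1]{vdd}. By the same proofs, it holds for every o-minimal expansion of $\la \mathbb R,<\ra$ in which $x+y$ is definable for $|y|<1$. The bound in (4) strengthens \cite{el} already for semi-linear sets. It is modelled on the classical bound for the geometric category of a connected polyhedron \cite{clot}. Over fields, covers by sets that are contractible \emph{within} $X$ were studied by Baro \cite{baro}.

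Curve selection fails in some important structures, such as the value group with a point at infinity, $\Gamma_\infty$, of Hrushovski--Loeser \cite{hl}. Our second theorem applies to these. It extends the covering theorem of \cite{dem} from manifolds to locally closed sets with arbitrary singularities.\medskip

\noindent\textbf{Theorem B.} \emph{In an o-minimal structure with definable Skolem functions, the Conjecture holds for every locally closed definable set.}\medskip

\noindent Neither hypothesis can be omitted (Example \ref{ex-fail}). Unlike Theorem A, this theorem asserts no bound and no contractibility.\medskip

\noindent\textbf{Corollary.} \emph{Let $\Gamma$ be an o-minimal expansion of an ordered group.}
\begin{enumerate}
\item \emph{The Conjecture holds in $\Gamma$, in the sharp form of Theorem A(4).}
\item \emph{It also holds for all locally closed definable subsets of $\Gamma_\infty^n$.}
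\end{enumerate}

\begin{proof}
Theorem A gives (1). For (2), place a second copy of $\Gamma$ above $\infty$, as in \cite{dem}. The resulting structure is o-minimal and has definable Skolem functions, so Theorem B applies.
\end{proof}

We now reduce Theorem A to three propositions. The first two assume:
\begin{itemize}
\item[$(*)$] $\cR$ has definable Skolem functions, and all its elementary extensions have curve selection.
\end{itemize}
Call a set \emph{weakly contractible} if its closed and bounded definable subsets can be contracted inside it (Definition \ref{def-contr}). Such a set is definably simply-connected.\medskip

\noindent\textbf{Proposition 1.} \emph{Assume $(*)$. Let $Z\sub X$ be definable sets and $c\in Z$. Then there is a relatively open definable $U\sub X$ containing $Z$, such that the inclusion $(Z,c)\to(U,c)$ is a definable homotopy equivalence of pointed sets.}\medskip

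\noindent\textbf{Proposition 2.} \emph{Assume $(*)$. Let $Y$ be a definably connected definable set and $F_0\sub Y$ finite and non-empty. Then $F_0$ is contained in a dense definable $Z\sub Y$ which is weakly contractible, and definably contractible if $Y$ is bounded.}\medskip

\noindent\textbf{Proposition 3.} \emph{In Theorem A, (1) implies (2).}

\begin{proof}[Proof of Theorem A]
Assume (2). Every definable set is a finite union of weakly contractible cells (Lemma \ref{split}), and applying Proposition 1 to them gives (3). Under (3), the path components of a definable set are definable and relatively open, which gives (1). So (1)--(3) are equivalent by Proposition 3. Clearly (4) implies (3).

Assume (1) and (2), and let $X$ be as in (4), with $d\ge1$. Put $Y_d=X$. Given a definably connected $Y_k\sub X$ of dimension at most $k$, take a dense $Z_k\sub Y_k$ as in Proposition 2. Then $\dim(Y_k\setminus Z_k)<k$. If $k\ge2$, obtain $Y_{k-1}$ from $Y_k\setminus Z_k$ by adding a base point and paths in $X$ from it to all components. If $k=1$, the remainder is finite, and Proposition 2, applied to $X$, gives a set $Z_0$ containing it. Thus $X=Z_0\cup\dots\cup Z_d$, and Proposition 1 enlarges each $Z_k$ to an open set as required. Optimality is shown in Example \ref{torus}.
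\end{proof}

\noindent\emph{The main ideas of the proofs.} We construct no global triangulation or system of stars. Under $(*)$, the trichotomy theorem shows that definable sets are cones near each \emph{point}. Applying this in the fibres transverse to a cell gives a tube around most of the cell. If the tube is thin enough, its contraction extends by the identity to the whole space, and Proposition 1 follows by induction on dimension. For Proposition 2, we cut $Y$ into cells and rejoin them at single points along a spanning tree. In Theorem B the cones are no longer available. We instead grow a box around a point, one infinitesimal side at a time, and push loops to their standard parts.\medskip

\noindent\emph{Structure of the paper.} Section \ref{prelim} contains terminology and basic lemmas, and Section \ref{local} the local analysis. Propositions 1 and 2 are proved in Section \ref{proofs}, Theorem B in Section \ref{thmB}, and Proposition 3 in the Appendix.

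\section{Preliminaries}\label{prelim}

Throughout, $\cR=\la R,<,\dots\ra$ is o-minimal, and its order is dense without endpoints. `Definable' allows parameters. From now on, subsets of $R^n$, maps, paths and homotopies are understood to be definable, and we omit `definably' before `connected', `contractible' and similar words. We freely use cell decomposition and dimension \cite{vdd}, and the fact that continuous images of closed and bounded sets are closed and bounded \cite{pst}. For a tuple $a$ in an elementary extension, $R\la a\ra$ is the definable closure of $R\cup a$. For $r\in R$, we write $r^-$ and $r^+$ for the types over $R$ immediately below and above $r$.

\subsection{Homotopy}
We follow \cite[Section 2.2]{dem}. A \emph{segment} $J$ consists of finitely many closed bounded intervals of $R$, each with either orientation, glued end to end. It is linearly ordered. A \emph{path} is a continuous map $J\to X$, and a \emph{homotopy} is a continuous map $J\times X\to Y$. Two paths are \emph{homotopic} if, after constant paths are appended, they are related by a homotopy fixing the endpoints. The classes form a groupoid. A set is \emph{simply-connected} if it is path-connected and all its loops are homotopic to constant ones. Over an ordered group, segments can be replaced by intervals, and one recovers the usual o-minimal fundamental group. \emph{Curve selection} means that each $a\in cl(X)\setminus X$ is the initial point of a non-constant path that otherwise lies in $X$.

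The next device is taken from \cite{dem}.

\begin{lemma}\label{minmax}
Any two continuous maps $\varphi,\psi$ from a set to a segment $J$ are homotopic through maps lying pointwise between $\varphi$ and $\psi$.
\end{lemma}
\begin{proof}
As $t$ runs through $J$, the map $\min\{\varphi,\max\{\psi,t\}\}$ moves from $\min\{\varphi,\psi\}$ to $\varphi$. Now interchange $\varphi$ and $\psi$.
\end{proof}

So any two paths with the same endpoints in $J$, or in $J\times J'$, are homotopic. It follows that reparametrization does not change the class of a path, that the boundary loop of a continuous map $J\times J'\to X$ is null-homotopic, and that freely homotopic loops are conjugate.

\begin{defn}\label{def-contr}
A set $X$ is \emph{contractible to $c\in X$} if its identity map is homotopic, keeping $c$ fixed, to the constant map $c$. It is \emph{weakly contractible to $c$} if the same holds for the inclusion $K\to X$ of every closed and bounded $K\sub X$ containing $c$.
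\end{defn}

Both properties are invariant under pointed homotopy equivalence. Both imply that $X$ is simply-connected.

\subsection{Definable families}
We say that $\cR$ has \emph{Skolem functions} if a point can be definably selected from each member of any definable family of non-empty sets. This passes to elementary extensions. By compactness, it holds if and only if every $R\la a\ra$ is an elementary extension of $\cR$. We assume it for the rest of this section.

Suppose that for each $x$ in a definable set, in every elementary extension, there is a definable map with some given first-order properties. By compactness finitely many formulas suffice to define these maps, and Skolem functions select their parameters. So the maps can be chosen to form a definable family. We call this a \emph{uniform choice}. The next lemma is a form of \cite[Chapter 6, \S2]{vdd}.

\begin{lemma}\label{fibre}
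Let $(f_x:S_x\to R^l)_{x\in A}$ be a definable family of continuous maps. Then $A$ has a finite partition such that $(x,y)\mapsto f_x(y)$ is continuous over each part.
\end{lemma}
\begin{proof}
We first show that a set $W\sub A\times R^n$ with open fibres is relatively open over each part of some partition. By cell decomposition and induction on $\dim A$, we may assume that $A$ is open. It then suffices to show that the set of $x$ for which some $(x,y)\in W$ is not interior to $W$ has empty interior. Otherwise, select such a $y$, and an open box around it inside $W_x$, as functions of $x$. These functions are continuous on some open set, a contradiction.

Now we may assume $l=1$. Apply the above with $W_x$ the interior of $\{(y,a,b): y\notin S_x\text{ or }a<f_x(y)<b\}$.
\end{proof}

\subsection{Split and flexible cells}
\begin{defn}
A cell is \emph{split} if each band $(f,g)_D$ in its recursive construction contains the graph of a continuous function on $D$. It is \emph{flexible} if such a graph passes through every point of each of these bands.
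\end{defn}

The projection of a split cell to any initial block of coordinates has a continuous section, and its fibres are split cells.

\begin{lemma}\label{split}
Every set has a finite partition into split cells. A split cell is weakly contractible to some point, and a flexible cell to each of its points. For bounded cells, `weakly' can be omitted.
\end{lemma}
\begin{proof}
Use induction on the number of coordinates, graphs being immediate. For the first statement, select a section of $(f,g)_D$, and partition $D$ into split cells on which it is continuous. For the others, let $s$ be a continuous section, passing through the given point in the flexible case. Lemma \ref{minmax} moves $(x,y)$ to $(x,s(x))$ within the band, on any subset where $y$ and $s(x)$ are bounded. It fixes the graph of $s$, which is homeomorphic to $D$.
\end{proof}

\section{Cones and distances}\label{local}

In this section and the next we assume $(*)$. A \emph{group-interval} is an open interval with a definable continuous partial addition that obeys the laws of an ordered abelian group where defined; see \cite[Section 3]{de}.

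\begin{fact}\label{trich}
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{de})} In an o-minimal structure with Skolem functions, all but finitely many points lie in group-intervals.
\item \textup{(Trichotomy \cite{ps})} Let $a$ lie in a group-interval of a sufficiently saturated o-minimal structure. Then either the structure induced on some convex neighbourhood of $a$ is an ordered vector space over an ordered division ring, or the structure induced on some open interval around $a$ is an o-minimal expansion of a real closed field.
\end{enumerate}
\end{fact}

Fix a group-interval in $\cR$, with neutral element $0$. Fix $q>0$ so small that the sums and differences of elements of $[-q,q]$ formed below are defined.

Every $a\in R$ has a \emph{chart}: an increasing homeomorphism from an interval around $a$ onto an interval around $0$, sending $a$ to $0$. Indeed, apply curve selection and the monotonicity theorem at $(a,0)$ to the sets $\{x>a,\ y>0\}$ and $\{x<a,\ y<0\}$. This, and everything below, holds in all elementary extensions, with the same $0$ and $q$.

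\begin{lemma}\label{fan}
Let $a\in R^n$ and $X_1,\dots,X_r\sub R^n$. There are $m$, a family $\Sigma$ of subsets of $\{1,\dots,m\}$ closed under taking subsets, $\ve\in(0,q]$, an open $B\ni a$, and a homeomorphism
$$\lambda:B\to\{u\in[0,\ve)^m:\ \supp u\in\Sigma\},\qquad \lambda(a)=0,$$
such that membership of $w\in B$ in each $X_i$ depends only on $\supp\lambda(w)$.
\end{lemma}
\begin{proof}
The conclusion descends from elementary extensions, so assume that $\cR$ is sufficiently saturated. Using charts, assume $a=0$. Apply Fact \ref{trich}(2) at $0$. After a translation, $0$ is the zero of the resulting field or vector space.

In the field case, triangulate a closed box around $a$ compatibly with $\{a\}$ and the $X_i$ \cite[Chapter 8, (2.9)]{vdd}. Let $\lambda$ list the barycentric coordinates at the vertices other than $a$, let $\Sigma$ be the link of $a$, and take $\ve$ small.

In the case of a vector space $V$ over $\Lambda$, we use barycentric subdivision of a hyperplane arrangement. Near $0$, membership in the $X_i$ is determined by the signs of finitely many linear forms $\ell_j$, among which we include the coordinates. Write $\sigma'\le\sigma$ if the sign vector $\sigma'$ results from $\sigma$ by replacing some entries by $0$. By quantifier elimination, each non-zero sign vector $\sigma$ realized in $V^n$ is realized by some $v_\sigma\in\Lambda^n$. If $x\in V^n$ has sign vector $\sigma\neq0$, then
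$$\mu=\min\{\ell_j(v_\sigma)^{-1}\ell_j(x):\ \sigma_j\neq0\}>0$$
is the unique element of $V$ for which $x-v_\sigma\mu$ has sign vector $<\sigma$. Conversely, a positive combination of the $v_\sigma$ along a chain has the top of the chain as its sign vector. By induction, every $x$ is uniquely a sum $\sum v_\sigma\lambda_\sigma(x)$ whose coefficients are non-negative and supported on a chain. The vectors of a chain are linearly independent. So $\lambda=(\lambda_\sigma)$ is linear on each of the finitely many closed cones spanned by chains, and hence continuous. Its inverse is linear. Its restriction to a small $B$ is definable in $\cR$ and is as required.
\end{proof}

We call the sets $\{w\in B:\supp\lambda(w)=\sigma\}$ the \emph{faces} of $B$. Decreasing $\ve$ makes $B$ arbitrarily small. It also ensures that the function $\rho$, equal to $\max_i\lambda_i$ on $B$ and to $\ve$ elsewhere, is continuous on $R^n$. Truncating coordinates, as in the canonical retractions of \cite{el}, define $h:[0,q]\times B\to B$ by
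$$\lambda_i(h(t,w))=\min\{t,\lambda_i(w)\}.$$
We call $(\ve,\rho,h)$ a \emph{cone structure at $a$} for $X_1,\dots,X_r$. It satisfies:
\begin{enumerate}
\item[(C1)] $B=\{\rho<\ve\}$, $\rho^{-1}(0)=\{a\}$, and the sets $\{\rho<\delta\}$ form a neighbourhood basis at $a$;
\item[(C2)] $\rho(h(t,w))=\min\{t,\rho(w)\}$, and $h(t,w)=w$ for $t\ge\rho(w)$;
\item[(C3)] for $t>0$, $h(t,-)$ maps each $X_i\cap B$ into itself.
\end{enumerate}

There need not be a definable difference of distant points. The next lemma provides a substitute.

\begin{lemma}\label{dist}
For each $n$ there is a continuous $\dist:R^n\times R^n\to[0,q]$, vanishing exactly on the diagonal, such that:
\begin{enumerate}
\item[(D)] for every $z$ and every neighbourhood $O$ of $z$, there are a neighbourhood $O'$ of $z$ and $\delta>0$ with $\dist(w,w')\ge\delta$ whenever $w\in O'$ and $w'\notin O$.
\end{enumerate}
Moreover, for each open cell $D\sub R^k$ there is a continuous $\eta_D:R^k\to[0,q]$ that is positive exactly on $D$.
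\end{lemma}
\begin{proof}
Let $n=1$. Using charts, choose uniformly in $u$ a continuous $\theta(u,-):R\to[0,q]$ that vanishes only at $u$ and is monotone on each side of $u$. By Lemma \ref{fibre}, $\theta$ is continuous on $(R\setminus\Phi)\times R$ for some finite $\Phi$. Cover $R$ by finitely many closed intervals $P$, possibly unbounded, each of which is disjoint from $\Phi$ or lies in the domain of a chart $\varphi$ with values in $[-q,q]$. Let $r_P:R\to P$ be the monotone retraction. In the two cases, put respectively
$$\theta_P(u,v)=\theta(r_P(u),r_P(v)),\qquad \theta_P(u,v)=|\varphi(r_P(u))-\varphi(r_P(v))|.$$
Then $\dist=\min\{q,\max_P\theta_P\}$ is continuous and vanishes exactly on the diagonal. Also $\dist(u,-)$ is monotone on each side of $u$. So for $w\in(a,b)$ and $w'\notin(a,b)$ we have $\dist(w,w')\ge\min\{\dist(w,a),\dist(w,b)\}$, and (D) follows by continuity. For general $n$, take the maximum over the coordinates.

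Let $D$ be given by $f_i(x_{<i})<x_i<g_i(x_{<i})$. On $D$, let $\eta_D$ be the minimum of $q$ and all $\dist(x_i,f_i(x_{<i}))$, $\dist(x_i,g_i(x_{<i}))$, omitting infinite $f_i,g_i$. Put $\eta_D=0$ elsewhere. For $z\in cl(D)\setminus D$, consider the first $i$ at which $z$ violates the inequalities. Then $f_i,g_i$ are continuous at $z_{<i}$, and one of them takes the value $z_i$ there. Hence $\eta_D$ tends to $0$ at $z$.
\end{proof}

\begin{lemma}\label{flex}
Every set has a finite partition into flexible cells.
\end{lemma}
\begin{proof}
Argue by induction as in Lemma \ref{split}. Given a band $(f,g)_D$ with a section $s$, use charts to choose uniformly in $x$ continuous maps $t\mapsto f_t(x)$ and $t\mapsto g_t(x)$ on $[0,q]$, with $f_0=f<f_t$ and $g_t<g=g_0$ for $t>0$. If $f$ or $g$ is infinite, leave it unchanged. By Lemma \ref{fibre}, after partitioning $D$ all these maps, and $s$, are continuous in $x$. Let $(x_0,y_0)$ lie in the band. For small $t>0$, the median of $\min\{s,f_t\}$, $y_0$ and $\max\{s,g_t\}$ is a continuous section through $(x_0,y_0)$.
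\end{proof}

\section{The proofs of Propositions 1 and 2}\label{proofs}

\begin{proof}[Proof of Proposition 1]
Let $X\sub R^n$, and let $Y$ be the set of points of $Z$ that are not interior to $Z$ relative to $X$. If $Y=\emptyset$, take $U=Z$. Otherwise let $k=\dim Y$. By induction, it suffices to find $Z'$ with $Z\sub Z'\sub X$, such that $(Z,c)\to(Z',c)$ is a homotopy equivalence and the non-interior points of $Z'$ form a set of dimension $<k$.\smallskip

\noindent\emph{Tubes.} Outside a set of dimension $<k$, write $Y$ as $C_1\cup\dots\cup C_r$, where $C_i\cap cl(C_j)=\emptyset$ for $i\ne j$, and each $C_j$ is mapped homeomorphically by a coordinate projection onto an open cell of $R^k$. Consider one of them, with projection $\pi:R^n\to R^k$ and image $D$. Choose uniformly in $x\in D$ a cone structure in the fibre $\pi^{-1}(x)$, at its point of $C_j$, for the traces of $X$, $Z$ and $\{c\}$. Subdivide and again discard a set of dimension $<k$. By Lemma \ref{fibre}, we may then assume that the cone structures form continuous maps: $\ve$ on $D$, $\rho$ on $\pi^{-1}(D)$, and $h$ on $[0,q]\times\{\rho<\ve\circ\pi\}$.

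The sets
$$O_j=\Big\{w:\ \inf_{z\in C_j}\dist(w,z)<\inf_{z\in C_i}\dist(w,z)\text{ for all }i\neq j\Big\}$$
are pairwise disjoint. By (D) and continuity of $\dist$, each $O_j$ is a neighbourhood of $C_j$.\smallskip

\noindent\emph{Making the tubes thin.} Fix $j$. By (C1), we can select $\delta_0(x)\in(0,\ve(x))$, for $x\in D$, such that the set $\{w\in\pi^{-1}(x):\rho(w)\le\delta_0(x)\}$ lies in $O_j$ and any two of its points satisfy
\begin{equation}\label{thin}
\dist(w,w')\le\eta_D(x).
\end{equation}
Partition $D$ into cells on which $\delta_0$ is continuous. Put $\delta=\min\{\delta_0,\eta_{D'}\}$ on each open cell $D'$, and $\delta=0$ on the other cells. Since $\delta\le\max_{D'}\eta_{D'}$, the function $\delta$ is continuous on $D$. It is positive outside a set of dimension $<k$.\smallskip

\noindent\emph{The deformation.} For $t\in[0,q]$ and $w\in R^n$, let
$$H^j_t(w)=\begin{cases}
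h\big(\max\{t,\,2\rho(w)-\delta(\pi w)\},\,w\big), &\text{if $\pi w\in D$ and $\rho(w)\le\delta(\pi w)$},\\
w, &\text{otherwise.}
\end{cases}$$
By (C2), the two formulas agree where $\rho=\delta\circ\pi$. So $H^j$ is continuous over $\pi^{-1}(D)$. By \eqref{thin}, $\dist(w,H^j_t(w))\le\eta_D(\pi w)$ for all $t$ and $w$. If $\pi z\notin D$, the right side tends to $0$ as $w\to z$, so (D) gives $H^j_t(w)\to z$ uniformly in $t$. Thus $H^j$ is continuous everywhere.

We have $H^j_q=\mathrm{id}$. Each $H^j_t$ maps $X$ into $X$ and $Z$ into $Z$, by (C3) and because $h(0,-)$ takes values in $C_j\sub Z$. It fixes $c$, by (C3) and continuity. By (C2), it maps the open set
$$N_j=\{w\in\pi^{-1}(D):\ 2\rho(w)<\delta(\pi w)\}\sub O_j$$
into itself, and $H^j_0(N_j)\sub C_j$. Finally, it maps $O_j$ into itself and is the identity outside $O_j$.

Put $H_t=H^1_t\circ\dots\circ H^r_t$ and $Z'=Z\cup\bigcup_j(N_j\cap X)$. Then $H_t(Z)\sub Z$, $H_t(Z')\sub Z'$ and $H_0(Z')\sub Z$. So $H_0$ is a pointed homotopy inverse of the inclusion $Z\to Z'$. The non-interior points of $Z'$ lie in $Y\setminus\bigcup_jN_j$, which has dimension $<k$.
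\end{proof}

For Proposition 2, we need to attach points to cells without losing contractibility.

\begin{defn}
A point $b\notin P$ is a \emph{tip} of $P$ if some open neighbourhood of $b$ in $P\cup\{b\}$ is homeomorphic to $\{0\}\cup(0,\ve)^k$, for some $k\ge1$ and $\ve>0$, with $b$ sent to $0$.
\end{defn}

\begin{lemma}\label{tips}
Let $P$ be homeomorphic to a flexible cell, and let $E$ be a finite set of tips of $P$. Then $P\cup E$ is weakly contractible to each $b_0\in E$. If the cell is bounded, it is contractible to $b_0$.
\end{lemma}
\begin{proof}
Near each $b\in E$, use the coordinates $u$ from the definition, and put $\rho=\max_iu_i$. For small $\delta>0$, the sets $\{\rho\le2\delta\}$ at the various tips are pairwise disjoint and closed in $P\cup E$. For $t\in[0,\delta]$, define $G_t$ on them by
$$G_t(u)_i=\max\big\{u_i,\ \min\{t,\rho(u),2\delta-\rho(u)\}\big\},$$
and let $G_t$ be the identity elsewhere. This is a homotopy of $P\cup E$ that starts at the identity, fixes $E$ and maps $P$ into $P$. Where $\rho\le\delta$, we have $G_\delta(u)=(\rho(u),\dots,\rho(u))$.

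Let $p_b\in P$ be the point with coordinates $(\delta,\dots,\delta)$ at $b$. Attach intervals to $P$ at these points:
$$P^*=(P\times\{\delta\})\cup\bigcup_{b\in E}\{p_b\}\times[0,\delta].$$
Define $\kappa:P\cup E\to P^*$ by $\kappa(w)=(p_b,\rho(w))$ on the set $\{\rho\le\delta\}$ at $b$, and by $\kappa(w)=(G_\delta(w),\delta)$ elsewhere. Define $\iota:P^*\to P\cup E$ by $\iota(w,\delta)=w$, and by letting $\iota(p_b,t)$ be the point $(t,\dots,t)$ at $b$. Both maps are continuous, and $\iota\circ\kappa=G_\delta$.

It therefore suffices to (weakly) contract $P^*$ to $(p_{b_0},0)$. Retract the other intervals into $P\times\{\delta\}$, (weakly) contract $P$ to $p_{b_0}$ by Lemma \ref{split}, and then contract the remaining interval.
\end{proof}

\begin{lemma}\label{walls}
Let $\Omega\sub R^k$ be open and connected, and let $P_1,\dots,P_r$ be disjoint non-empty open subsets with dense union. Call two of them \emph{adjacent} if some point of $\Omega$ is a tip of both and lies in the closure of no other $P_i$. Then the adjacency graph is connected.
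\end{lemma}
\begin{proof}
Divide the $P_i$ into two non-empty classes, with unions $A$ and $A'$. As $\Omega$ is connected, some open box in $\Omega$ meets both. In an elementary extension, take $a\in A$ and $a'\in A'$ in this box, with their $2k$ coordinates independent over $R$. Pass from $a$ to $a'$ by changing one coordinate at a time. Each point obtained has independent coordinates, so it lies in $A\cup A'$. Hence some step goes from $A$ to $A'$; say it changes $x_k$.

Take a cell decomposition over $R$ compatible with $\Omega$ and the $P_i$. That step lies over an open cell of $R^{k-1}$, and each band it meets is contained in some $P_i$. So there are two consecutive bands, contained in $P_i\sub A$ and $P_j\sub A'$, such that the graph of the function $f$ between them lies in $\Omega$. Let $b$ be any point of this graph. Near $b$, the sets $P_i$ and $P_j$ are its two sides. Charts at the coordinates of $b$, followed by the substitution $x_k\mapsto\pm(x_k-f(x_{<k}))$, identify either side with $\{x_k>0\}$ near $0$. Finally, near $0$ the homeomorphism
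$$u\mapsto(u_1-u_k,\dots,u_{k-1}-u_k,\min_lu_l)$$
takes the open positive orthant to $\{x_k>0\}$. So $P_i$ and $P_j$ are adjacent.
\end{proof}

\begin{proof}[Proof of Proposition 2]
We may assume that $Y$ is not a point, so it has no isolated points. Decompose $Y$ into cells compatibly with $F_0$. The interiors of these cells relative to $Y$ have dense union. Let $C_1,\dots,C_r$ be the components of these interiors. They are disjoint, open in $Y$, and avoid $F_0$. Each is identified by a coordinate projection with a connected open subset of some $R^k$, $k\geq 1$. Enlarge $F_0$ to a finite set $F$ by adding a point of $Y\cap cl(C_i)\cap cl(C_j)$ whenever $i\ne j$ and this set is non-empty. Then $F$ avoids all $C_j$. As $Y$ is connected, so is the graph that joins $b\in F$ to $C_j$ when $b\in cl(C_j)$.

Take pairwise disjoint neighbourhoods $B_b$ of the points $b\in F$, as in Lemma \ref{fan} for $C_1,\dots,C_r$. The \emph{pieces} of $C_j$ are:
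\begin{enumerate}
\item[(a)] for each $b\in F$, the faces of $B_b$ whose support is maximal among the faces contained in $C_j$;
\item[(b)] the open cells in a partition of $C_j\setminus\bigcup_bB_b$, viewed in $R^k$, into flexible cells (Lemma \ref{flex}).
\end{enumerate}
The pieces of $C_j$ are disjoint and open in $C_j$, and their union is dense in it. Each is homeomorphic to a flexible cell, which is bounded if $Y$ is. A piece of type (a) has $b$ as a tip, and has no other point of $F$ in its closure. A piece of type (b) has no point of $F$ in its closure.

Form a graph whose vertices are all pieces and all points of $F$. Join each piece of type (a) to its point $b$. Also join any two pieces of the same $C_j$ that are adjacent in the sense of Lemma \ref{walls}. By that lemma and the choice of $F$, this graph is connected. The edges of the first kind form a forest, so they extend to a spanning tree. Let $E$ consist of $F$ and one point witnessing each adjacency used in the tree. Let $Z$ be the union of $E$ and all pieces. It is dense in $Y$ and contains $F_0$.

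The closure of a piece $P$ in $Z$ is $P\cup E_P$, where $E_P\sub E$ is a set of tips of $P$. The incidence graph between the pieces and the points of $E$ is a tree. Root it at some $c\in F_0$. Let $P$ be a piece at maximal distance from $c$, and $b\in E_P$ its predecessor. Removing $(P\cup E_P)\setminus\{b\}$ from $Z$ leaves a closed subset $Z'$ of $Z$ that meets $P\cup E_P$ only in $b$. By Lemma \ref{tips}, any closed and bounded subset of $Z$ can be deformed into $Z'$, keeping its points in $Z'$ fixed. If $Y$ is bounded, so can $Z$ itself. Repeating this removes all pieces and leaves $\{c\}$.
\end{proof}

\begin{example}\label{torus}
The classical cup-length argument shows that $d+1$ is optimal. For small $\delta>0$, the group $[0,4\delta)$ with addition modulo $4\delta$ is homeomorphic, in its group topology, to the boundary $S$ of $[0,\delta]^2$. So $X=S^d$ is a connected, definably compact abelian group of dimension $d$. By the structure theorem of \cite{emprt} for such groups, its o-minimal cohomology $H^*(X;\mathbb Q)$ is the exterior algebra on $d$ classes $\omega_1,\dots,\omega_d$ of degree one. Suppose $X=U_1\cup\dots\cup U_d$, with each $U_i$ open and simply-connected. The Hurewicz theorem of \cite{dem}, for the manifold $U_i$, gives $H^1(U_i;\mathbb Q)\cong\mathrm{Hom}(\pi_1(U_i),\mathbb Q)=0$. So $\omega_i$ lifts to a class supported on $X\setminus U_i$. These supports have empty intersection, whence $\omega_1\cdots\omega_d=0$, a contradiction.
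\end{example}

\section{The proof of Theorem B}\label{thmB}

In this section we assume only that $\cR$ has Skolem functions.

\subsection{Limits of paths}
An \emph{arc} is the oriented image of a path along which each coordinate is constant or strictly monotone. Every path runs through a finite sequence of arcs, which determines its homotopy class. We regard any path that traverses these arcs monotonically, with pauses allowed, as a \emph{parametrization} of it. A \emph{family of paths} is a definable family of such sequences.

If $x_i$ is not constant on an arc $A$, we \emph{parametrize $A$ by $x_i$} using the map $\varphi:R\to A$ that sends $s$ to the point with $x_i=s$, and is constant before and after the range of $x_i$. For a one-point arc, $\varphi$ is constant. By Lemma \ref{fibre}, any family of paths becomes \emph{continuous} after a finite partition of its parameter set. This means that the number of arcs, the indices $i$ and the orientations are constant, and that the maps $\varphi$ and the endpoints vary continuously. A path in the parameter set then yields a free homotopy.

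\begin{lemma}\label{limit}
Let $(\gamma_t)_{u<t<v}$ be a family of paths in a bounded subset of $R^m$. Then $[u,v]$ can be cut into finitely many closed intervals $P$, each with a continuous map $F:P\times J\to R^m$ such that $F(t,-)$ parametrizes $\gamma_t$ for all $t$ interior to $P$.
\end{lemma}
\begin{proof}
By piecewise continuity and symmetry, it suffices to find $F$ on some $[u,v']$. By concatenation, we may assume that the $\gamma_t$ are arcs. Let $\tau$ realize $u^+$, and consider the arc $A=\gamma_\tau$ in $R\la\tau\ra$. An element $f(\tau)$ that is bounded by elements of $R$ has a standard part $\st f(\tau)=\lim_{t\to u^+}f(t)\in R$.

Let $\varphi=\varphi_\tau$ parametrize $A$ by $x_i$, and put $\bar\varphi(s)=\st\varphi(s)$ for $s\in R$. This map is definable in $\cR$. If it is continuous, we can take $F(t,s)=\varphi_t(s)$ for $t>u$ and $F(u,s)=\bar\varphi(s)$. Indeed, for $s'<s<s''$ each coordinate of $\varphi_t(s)$ lies between those of $\varphi_t(s')$ and $\varphi_t(s'')$, which gives joint continuity at $t=u$. Cutting $A$ at points of $R\la\tau\ra^m$ cuts $\gamma_t$ definably for $t$ near $u$. So it suffices to cut $A$ into arcs that have a parametrization with $\bar\varphi$ continuous.\smallskip

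\noindent\textbf{Claim.} For every $r\in R$ there are $s^-\le r\le s^+$ in $R\la\tau\ra$, with standard part $r$, such that $\st\varphi(s^\pm)=\lim_{s\to r^\pm}\bar\varphi(s)$.\smallskip

By symmetry we only treat $s^-$. By monotonicity, it is enough to find one for each coordinate $\psi$ of $\varphi$ and take the least. Say $\psi$ is increasing, and let $p=\lim_{s\to r^-}\bar\psi(s)$. If $p=\bar\psi(r)$, take $s^-=r$. Otherwise choose $p'\in R$ with $p<p'<\bar\psi(r)$, and $s_1$ with $\psi(s_1)=p'$. Then $s_1$ realizes $r^-$, and $R\la s_1\ra=R\la\tau\ra$ by exchange.

If $p^+$ is realized in $R\la\tau\ra$, write a realization as $g(s_1)$, with $g$ definable in $\cR$. If not, let $g$ be the constant $p$. In both cases, on some interval $(r_0,r)$ with $r_0\in R$, the function $g$ is continuous, weakly decreasing, and tends to $p$ at $r$. In both cases also, $\st\psi(s)\le p$ implies $\psi(s)\le g(s)$ for $s\in R\cap(r_0,r)$. On the other hand, $\psi(s_1)>g(s_1)$. So there is a largest $s^-\in(r_0,r)$ with $\psi(s^-)\le g(s^-)$, and it realizes $r^-$. Then $p\le\st\psi(s^-)\le\st g(s^-)=p$. This proves the Claim.\smallskip

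We now use induction on the number of coordinates whose standard part is not constant on $A$. If there are none, $\bar\varphi$ is constant. Otherwise parametrize by such a coordinate $x_i$. For each of the finitely many discontinuities $r$ of $\bar\varphi$, cut $A$ at $\varphi(s^-)$ and $\varphi(s^+)$. On the arcs $\varphi([s^-,s^+])$ the standard part of $x_i$ is constant, so the inductive hypothesis applies. For each remaining arc, the standard part of its parametrization by $x_i$ agrees with $\bar\varphi$ on a maximal open interval of continuity, and is extended constantly by the one-sided limits. It is therefore continuous.
\end{proof}

For a tuple $\sigma$ of $2m$ endpoints, write $Q_\sigma\sub R^m$ for the corresponding closed box.

\begin{lemma}\label{box}
Let $X\sub R^m$ be closed and $a\in X$. There is a $2m$-tuple $\tau$, independent over $R$, such that $Q_\tau$ is a neighbourhood of $a$ contained in every $R$-definable one, and $X\cap Q_\tau$ is simply-connected in $R\la\tau\ra$.
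\end{lemma}
\begin{proof}
Start with the degenerate box $\{a\}$. Move its $2m$ endpoints outwards one at a time, each infinitesimally with respect to the model generated so far. We check that each step preserves simple connectedness.

Let $\cR'$ be the current model and $u$ the endpoint to be moved, say a right endpoint. Let $K_t$ be the intersection of $X$ with the box in which $u$ is replaced by $t\ge u$. Assume that $K_u$ is simply-connected in $\cR'$, and let $t^*$ realize $u^+$ over $\cR'$. A loop in $K_{t^*}$ defined in $R'\la t^*\ra$ has the form $\gamma_{t^*}$, for an $\cR'$-definable family of loops $\gamma_t$ in $K_t$. Take $F$ on $[u,v']\times J$ from Lemma \ref{limit}. As $X$ is closed, $F(u,-)$ is a loop in $K_u$. It is defined in $\cR'$, hence null-homotopic. The restriction of $F$ to $[u,t^*]\times J$ is a free homotopy in $K_{t^*}$ between this loop and $\gamma_{t^*}$. The same argument for constant loops joins every point of $K_{t^*}$ to an $\cR'$-point of $K_u$.
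\end{proof}

It follows that \emph{closed connected sets are path-connected}. Indeed, partition such a set into split cells, which are path-connected. If $C$ is one of them and $a\in cl(C)$, then Lemma \ref{box} gives a path in $cl(C)$ from $a$ to $C$ in an elementary extension. Hence there is one in $\cR$.

\subsection{Families of closed and bounded sets}

\begin{lemma}\label{vertical}
Let $K\sub[u,v]\times R^m$ be closed and bounded, and let $\alpha,\beta:[u,v]\to K$ be continuous sections of the first projection. Assume that $\alpha(t)$ and $\beta(t)$ lie in the same component of the fibre for $u<t<v$. Then $[u,v]$ can be cut into finitely many closed intervals, over each of which $\alpha$ is homotopic in $K$ to $\nu\cdot\beta\cdot\nu'$, where $\nu$ and $\nu'$ are paths in the fibres over the endpoints.
\end{lemma}
\begin{proof}
By cell decomposition, the hypothesis persists in elementary extensions. So we can choose uniformly a path from $\alpha(t)$ to $\beta(t)$ in the fibre over $t$. Apply Lemma \ref{limit}. Each $F$ takes values in $K$, since $K$ is closed, and its boundary loop is null-homotopic.
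\end{proof}

\begin{lemma}\label{generate}
Let $(K_x)$ be a definable family of closed and bounded subsets of $R^m$. There is a family of paths $\mathcal P$ such that, for every $x$, every path in $K_x$ is homotopic in $K_x$ to a concatenation of members of $\mathcal P$ lying in $K_x$, and their inverses.
\end{lemma}
\begin{proof}
By induction on $m$, the case $m=0$ being trivial. Put into $\mathcal P$ the paths given by the inductive hypothesis for the slices $K_x\cap(\{t\}\times R^{m-1})$. Partition the total set $\{(x,t,y):(t,y)\in K_x\}$ into split cells $C$, and let $s_C(x,t)$ be a continuous section of $C$ over its projection to the variables $(x,t)$. Add to $\mathcal P$ the restrictions of each $s_C(x,-)$ to all open intervals in its domain, completed by their limits at the endpoints. These lie in $K_x$.

Any path in $K_x$ can be cut into arcs, each of which lies in a slice, or is a section over an interval $[u,v]$ that stays in a single $C$ over $(u,v)$. In the second case, compare it with $s_C(x,-)$ by Lemma \ref{vertical}, which applies because the fibres of $C$ are connected.
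\end{proof}

\begin{lemma}\label{open}
Let $(K_x)$ be as above, and let $\xi$ be a parameter in an elementary extension such that $K_\xi$ is simply-connected in $R\la\xi\ra$. Then $\xi$ lies in an $R$-definable set $E$ such that $K_x$ is simply-connected in $\cR$ for every $R$-point $x$ of $E$.
\end{lemma}
\begin{proof}
Connectedness is definable in families, so we may assume that every $K_x$ is non-empty and connected. Choose uniformly a base point of $K_x$, and a path from it to each point of $K_x$. Closing up the paths of Lemma \ref{generate}, we get a family of loops $\gamma_{x,z}$, $(x,z)\in S$, which for each $x$ generate $\pi_1(K_x)$.

Partition $S$ into split cells over which this family is continuous. Their fibres are path-connected. So for fixed $x$, all loops coming from one cell are freely homotopic in $K_x$. Selecting one $z$ in each non-empty fibre, we obtain finitely many loops, depending definably on $x$, such that $K_x$ is simply-connected as soon as these are null-homotopic. For $x=\xi$, they have null-homotopies defined over $R\cup\xi$. Let $E$ be the set of $x$ for which the same formulas define null-homotopies.
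\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X\sub R^n$ be locally closed, and let $a$ be a point of $X$ in an elementary extension. By compactness, it suffices to find an $R$-definable relatively open $U\sub X$ that contains $a$ and is simply-connected in $\cR$. After permuting coordinates, $a=(\xi,c(\xi))$, where $\xi$ is a $k$-tuple independent over $R$ and $c$ is definable in $\cR$. Put
$$K_{x,\sigma}=\{y\in Q_\sigma:\ (x,y)\in cl(X)\}\sub R^{n-k}.$$
Lemma \ref{box}, applied in $R\la\xi\ra$ at the point $c(\xi)$, gives $\tau$ such that $K_{\xi,\tau}$ is simply-connected in $R\la\xi,\tau\ra$. Since $X$ is open in $cl(X)$, we have $K_{\xi,\tau}\sub X_\xi$. By Lemma \ref{open}, $(\xi,\tau)$ lies in an $R$-definable set $E$ such that, for $(x,\sigma)\in E$, the set $K_{x,\sigma}$ is simply-connected, contains $c(x)$, and is contained in $X_x$.

As $\tau$ is independent over $R\la\xi\ra$, the fibre $E_\xi$ has interior. Hence there are closed boxes $Q^-(x)\sub\Int Q^+(x)$, depending $R$-definably on $x$, such that for $x=\xi$ every closed box between them has its parameter in $E_x$. Take a split cell $D\ni\xi$ on which this remains true, and on which $c$ and the endpoints of $Q^\pm$ are continuous. It is open, since $\xi$ is independent. Let
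$$U=\{(x,y)\in X:\ x\in D,\ y\in\Int Q^+(x)\}.$$
This set is open in $X$, and contains $a$ and the graph of $c$ over $D$. Each closed and bounded subset of a fibre $U_x$ lies in some $K_{x,\sigma}\sub U_x$ with $(x,\sigma)\in E$. So all fibres of $U$ are simply-connected. As $D$ is path-connected, so is $U$.

Let $\gamma(t)=(x(t),y(t))$ be a loop in $U$, based on the graph of $c$, and put $\beta(t)=(x(t),c(x(t)))$. Let $Q_{\sigma(t)}$ be the smallest closed box containing $Q^-(x(t))$ and $y(t)$. It varies continuously with $t$. Over each interval of the domain of $\gamma$, the set
$$K=\{(t,y):\ y\in K_{x(t),\sigma(t)}\}$$
is closed and bounded, has connected fibres, and is mapped into $U$ by $(t,y)\mapsto(x(t),y)$. By Lemma \ref{vertical}, $\gamma$ is homotopic in $U$ to $\beta$ with finitely many loops inserted, each lying in a fibre of $U$. These loops are null-homotopic. So is $\beta$, because $D$ is simply-connected by Lemma \ref{split}.
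\end{proof}

\begin{example}\label{ex-fail}
The following sets are connected but not path-connected, so the Conjecture fails for them.
\begin{enumerate}
\item Let $\Gamma=\la\mathbb Q,<,+\ra$, and add the point $(0,\infty)\in\Gamma_\infty^2$ to the set $\{0<x<1,\ 0<y<\infty\}$. No path from the latter set reaches this point, since semi-linear functions are bounded on bounded intervals. So Theorem B needs local closedness.
\item In an elementary extension of $\la\mathbb R,<,x\mapsto x+1\ra$ with an element $N>\mathbb R$, take the open cell $\{0<x<N,\ x<y<x+1\}$. Unary definable functions are piecewise constants or integer translations. So a path in this cell consists of finitely many horizontal and vertical arcs, and changes $x$ only by a finite amount. Thus Theorem B fails without Skolem functions.
\end{enumerate}
\end{example}

\section{Appendix}

Here we prove Proposition 3. We use two results. First, over any set there is a prime model, and it is atomic over that set \cite{pis}. Second, if $\cR\prec\cR'$ and $R$ is convex in $R'$, then the trace on $R^n$ of any set definable in $\cR'$ is definable in $\cR$. This is a special case of the Marker--Steinhorn theorem \cite{ms}.

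\begin{proof}[Proof of Proposition 3]
If $a\in cl(X)\setminus X$, then $a\in cl(C)$ for some cell $C\sub X$. The set $C\cup\{a\}$ is connected, so it contains a path from $a$ to $C$. The part after its last visit to $a$ witnesses curve selection.

For Skolem functions, it suffices by induction to show that $K=R\la a\ra$ is a model for every model $\cR$ and every single element $a\notin R$. By o-minimality and the Tarski--Vaught test, we must show that $K$ meets every interval $(u,v)$ with $u<v$ in $K\cup\{\pm\infty\}$. Call an element \emph{finite} if it lies between two elements of $R$.\smallskip

\noindent\textbf{Case I.} $a$ is finite. We may assume $(u,v)\cap R=\emptyset$. Then one endpoint lies in $K\setminus R$. Write it as $e(a)$, where $e$ is definable in $\cR$, and continuous and strictly monotone on a bounded open interval around $a$. The image of $e$ is an open interval with endpoints in $R\cup\{\pm\infty\}$, so it contains $(u,v)$. Applying $e^{-1}$, we may assume that $u$ and $v$ are finite.

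Write $u=f(a)$ and $v=g(a)$, where $f<g$ are continuous and bounded on a bounded interval $(r_1,r_2)\ni a$ of $\cR$. Add to the cell between $f$ and $g$ one point of its closure over $r_1$ and one over $r_2$. The result is connected, so it contains a path joining these two points. This path meets each fibre in a non-empty closed and bounded set. Taking minima gives an $R$-definable function whose value at $a$ lies in $(u,v)$.

Applying Case I twice and using compactness, we also obtain the following. In every model, for every bounded interval $[r,r']$, there is a definable function $\mu$ with
\begin{equation}\label{mid}
x<\mu(x,y)<y\qquad\text{whenever } r\le x<y\le r'.
\end{equation}

\noindent\textbf{Case II.} $a$ is not finite, say $a>R$. If some $a'\in K\setminus R$ is finite, then $K=R\la a'\ra$ by exchange, and Case I applies. So assume that $R$ is convex in $K$. Let $\cR'$ be prime over $K$. A finite element of $R'\setminus R$ would have an isolated type over $K$, and hence would lie between two consecutive elements of $K$, both in $R$. This is impossible, so $R$ is convex in $R'$.

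Fix $r\in R$, and take a function as in \eqref{mid} for $[r,a]$ in $\cR'$. It maps pairs from $R$ into $R$. By the Marker--Steinhorn theorem, its restriction $\mu$ is definable in $\cR$, and it satisfies $x<\mu(x,y)<y$ for all $r\le x<y$. Hence $K$ is dense above $r$.

Suppose that $K$ has a largest element. By exchange, we may take it to be $a$. If $f$ is $R$-definable and $R<f(a)<a$, then $f^{-1}(a)>a$. So $a$ is the only element of $K$ above $R$. Therefore $\mu(x,a)\in R$ for every $x\ge r$ in $R$. Thus $\mu(x,-)$ is eventually constant, with some value $s(x)>x$. The function $s$ is definable in $\cR$, and $s(a)>a$, a contradiction.

Finally, either $K$ adds nothing to $R$ below $r$, or it is generated by an element below $R$ and the symmetric argument applies. So $K$ is dense without endpoints.
\end{proof}

\end{document}
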